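\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\renewcommand{\P}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\cF}{\mathscr F}
\newcommand{\cK}{\mathscr K}
\newcommand{\cL}{\mathscr L}
\newcommand{\cO}{\mathscr O}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cU}{\mathscr U}
\newcommand{\cW}{\mathscr W}
\newcommand{\tB}{\widetilde B}
\newcommand{\tC}{\widetilde C}
\newcommand{\tS}{\widetilde S}
\newcommand{\tY}{\widetilde Y}
\newcommand{\hY}{\widehat Y}
\newcommand{\Ap}{{A^\perp}}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}
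\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CGr}{CGr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\tr}{tr}

\title[Intermediate Jacobians via quadric fibrations]
{Gushel--Mukai varieties: intermediate Jacobians via quadric fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Debarre and Kuznetsov proved that the intermediate Jacobian of a smooth
Gushel--Mukai threefold or fivefold is the Albanese variety of each of its two
double Eisenbud--Popescu--Walter surfaces. We give a short proof of their theorem,
with integral coefficients and polarizations, and with no generality assumption.
It rests on the Leray spectral sequence of the map defined by the quadrics that
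contain the variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of \cite{DK}, one of a series of
papers by Debarre and Kuznetsov on Gushel--Mukai varieties. The background is
surveyed in \cite{D}.

Fix a vector space $V_5$ of dimension $5$ and let
$\CGr(2,V_5)\subset\P(\C\oplus\bw2V_5)$ be the cone over the Grassmannian. A
\emph{Gushel--Mukai (GM) variety} of dimension $n$ is a dimensionally transverse
intersection
\begin{equation}\label{eq:gm}
X=\CGr(2,V_5)\cap\P(W)\cap Q,
\end{equation}
with $W\subset\C\oplus\bw2V_5$ of dimension $n+5$ and $Q$ a quadric. When $X$ is
smooth and $n\in\{3,5\}$, its intermediate Jacobian $\Jac(X)$ is a principally
polarized abelian variety of dimension $10$.

The quadrics through $X$ form a $6$-dimensional space $V_6$, and $X$ determines a
Lagrangian subspace $A\subset\bw3V_6$ with no decomposable vectors. Any such $A$
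defines an \emph{Eisenbud--Popescu--Walter (EPW) surface} $Y_A^{\ge2}\subset\P(V_6)$
and a double covering $\tY_A^{\ge2}\to Y_A^{\ge2}$. The annihilator
$\Ap\subset\bw3V_6^\vee$ defines a second surface and a second covering. Here is the
result we prove.

\begin{theo}[{\cite[Theorem~1.1]{DK}}]\label{th:main}
Let $A\subset\bw3V_6$ be a Lagrangian subspace with no decomposable vectors.

\textup{(a)} The Albanese variety of (a desingularization of) $\tY_A^{\ge2}$ carries
a canonical principal polarization, and
$\Alb(\tY_A^{\ge2})\simeq\Alb(\tY_\Ap^{\ge2})$ as principally polarized abelian
varieties.

\textup{(b)} For every smooth GM variety $X$ of dimension $n\in\{3,5\}$ with
Lagrangian $A$, the polarized Hodge structures $H_n(X,\Z)$ and
$H_1(\tY_A^{\ge2},\Z)$ are canonically isomorphic. Hence
$\Jac(X)\simeq\Alb(\tY_A^{\ge2})$ as principally polarized abelian varieties.
\end{theo}

For general $X$ and $A$, we construct isomorphisms
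\[
H_1(\tY_A^{\ge2},\Z)\xrightarrow{\ \delta_A\ }H_1(\tY_\Ap^{\ge2},\Z)
\xrightarrow{\ \phi_X\ }H_n(X,\Z)
\]
in Theorems~\ref{th:dual} and~\ref{th:phi} respectively. In Section~\ref{sec:periods},
we extend them to all $X$ and $A$ and compare the polarizations.

\begin{rema}
The covering $\tY_A^{\ge2}$ is attached to $A$ up to isomorphism, and its involution
acts by $-1$ on $H_1$. So our maps are defined up to sign, and ``canonical'' means
that $X$ determines the pair formed by the covering and the isomorphism, up to a
unique isomorphism of pairs. By the uniqueness in Proposition~\ref{prop:pol}, the map
$\pm\phi_X\circ\delta_A$ is the one constructed in \cite{DK}.
\end{rema}

The proof in \cite{DK} builds a family of quintic curves on a threefold, and a
family of quintic surfaces on a fivefold, both parameterized by $\tY_A^{\ge2}$. It
analyzes their degenerations along a curve and then applies an argument of Clemens
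and Tyurin. The torsion freeness of $H_1(\tY_A^{\ge2},\Z)$ is imported from Welters'
work on quartic double solids \cite{W} through a deformation due to Ferretti. The
isomorphism in (a) comes from a flop between blow ups of dual GM threefolds.

Other approaches cover parts of the statement. The surface of conics on a GM
threefold is birational to $\tY_\Ap^{\ge2}$ (\cite{Lo,DIM,DKq}), and it is asserted
in \cite[Section~5.1]{IM} that its Abel--Jacobi map can be treated by degeneration;
see the discussion in \cite[Section~1]{DK}. Intermediate Jacobians of GM varieties
with equal or dual Lagrangians can also be compared through derived categories
(\cite{KP,Pe}).

We start instead from the morphism
\[
f\colon\operatorname{Bl}_X\P(W)\longrightarrow\P(V_6^\vee)
\]
given by the quadrics through $X$. All its fibers but one are quadrics of dimension
$n-1$, and $\tY_\Ap^{\ge2}$ parameterizes the rulings of those of corank $2$. The
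smooth quadrics lie over the complement of a sextic. This complement is affine, so
the rulings of the smooth quadrics contribute nothing to the Leray spectral sequence
in low degrees, and what remains is the isomorphism $\phi_X$. Threefolds and
fivefolds are treated together. The torsion freeness comes from the same computation
and from the observation that $H_1(Y_\Ap^{\ge2},\Z)$ is killed by $2$. A second
quadric fibration and the invariant cycle theorem then give $\delta_A$.

The fibration $f$ is a contraction of the one studied in \cite{DKq}, which goes back
to \cite{Lo,IM}. The second fibration is taken from \cite[Section~4]{DKc}, and its
planes were already used by Nagel \cite{N1}. Computing the cohomology of a quadric
fibration from its rulings is a classical method; see Beauville \cite{B} and, for
bases of any dimension and rational coefficients, Nagel \cite{N2}. Two ideas are
borrowed from \cite[Section~5]{DK}: factoring the Abel--Jacobi map of the planes
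through $\Alb(\tY_A^{\ge2})$, which is done there by proving that certain abelian
varieties are simple, and comparing polarizations by monodromy. No result of
\cite{DK} or \cite{DKq} is used. Apart from standard topology and Hodge theory, we
need only the basic facts stated in Sections~\ref{ss:epw} and~\ref{ss:gm}.

The description of the period maps follows. Let $\bL$ be the variety of Lagrangians
with no decomposable vectors, let $\mathbf r$ be the involution $[A]\mapsto[\Ap]$ of
$\bL/\!\!/\PGL(V_6)$, and let $\mathbf A_{10}$ be the moduli space of principally
polarized abelian varieties of dimension $10$.

\begin{coro}[{\cite[Theorem~1.3]{DK}}]\label{cor:period}
The rule $[A]\mapsto[\Alb(\tY_A^{\ge2})]$ defines a morphism
$\bar\wp\colon(\bL/\!\!/\PGL(V_6))/\mathbf r\to\mathbf A_{10}$. The period map of GM
varieties of dimension $3$ or $5$ is $[X]\mapsto\bar\wp([A(X)])$.
\end{coro}

Section~\ref{sec:gm} introduces the varieties and the two fibrations, and
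Section~\ref{sec:top} contains the topological tools. We construct $\phi_X$ in
Section~\ref{sec:jac} and $\delta_A$ in Section~\ref{sec:dual}. The proofs of
Theorem~\ref{th:main} and Corollary~\ref{cor:period} are completed in
Section~\ref{sec:periods}.

\section{Gushel--Mukai varieties and EPW surfaces}\label{sec:gm}

All varieties are complex. Homology and cohomology have integral coefficients unless
others are shown, and Tate twists are omitted. We write $\pi$ for a double covering
and $\tau$ for its involution. When $\pi$ is \'etale, $\pi^!$ is the transfer in
homology, so that $\pi_*\pi^!=2$ and $\pi^!\pi_*=1+\tau$.

\subsection{EPW surfaces and their double coverings}\label{ss:epw}

For $A\in\bL$, let $Y_A^{\ge k}\subset\P(V_6)$ be the determinantal scheme on which
\[
\cK_{A,[v]}:=A\cap(v\wedge\bw2V_6)
\]
has dimension at least $k$. We view points of $\P(V_6^\vee)$ as hyperplanes
$U_5\subset V_6$. The symplectic form then identifies $\cK_{\Ap,[U_5]}$ with
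$A\cap\bw3U_5$. From now on, we write
\[
S_A:=Y_A^{\ge2},\qquad \tS_A:=\tY_A^{\ge2}.
\]
We use the following facts, which also apply to $\Ap$.

\begin{itemize}
\item (O'Grady; see \cite[Theorem~B.2]{DKc}.) The scheme $Y_A^{\ge1}$ is a sextic
hypersurface, $S_A$ is a normal integral surface, and $Y_A^{\ge4}$ is empty. The
singular locus of $S_A$ is the finite set $Y_A^{\ge3}$, which is empty for general
$A$.
\item (\cite[Section~4 and Theorem~5.2]{DKd}.) Over the smooth locus of $S_A$, the
covering $\pi\colon\tS_A\to S_A$ is the \'etale covering attached to the $2$-torsion
line bundle $\det(\cK_A)^\vee(-3)$. The surface $\tS_A$ is integral and has one
ordinary double point over each point of $Y_A^{\ge3}$.
\end{itemize}

The construction of \cite{DKd} also applies to the universal Lagrangian, over any
open subset of $\bL$ on which its determinant is trivial. The resulting total space
is smooth: near a point where $\dim\cK_{A,[v]}=3$, it is a smooth base change of the
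map $\C^3\to\Sym^2\C^3$, $\ell\mapsto\ell^2$. Its fibers are complete intersections
locally and have isolated singularities, so they are the normal surfaces $\tS_A$.
Thus these surfaces form a flat projective family, locally on $\bL$.

\begin{lemm}\label{lem:vhs}
The group $H_1(\tS_A)$ is unchanged by desingularization and is locally constant in
$A$. Locally on $\bL$, the groups $H^1(\tS_A)$ form a variation of Hodge structure,
polarized by
\begin{equation}\label{eq:beta}
(a,b)\longmapsto\int_{\tS_A}a\smile b\smile c_1(\pi^*\cO(1)).
\end{equation}
\end{lemm}

\begin{proof}
Up to homotopy, a surface with ordinary double points is obtained from any nearby
fiber, and also from its minimal resolution, by collapsing disjoint $2$-spheres.
This does not change $H_1$.

Let $\tC\subset\tS_A$ be the preimage of a general hyperplane section. It is a
smooth curve that deforms with $A$. The restriction $H^1(\tS_A)\to H^1(\tC)$ is a
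locally constant morphism of Hodge structures. It is injective when $\tS_A$ is
smooth, by the Lefschetz theorem, hence always. So $H^1(\tS_A)$ is a subvariation of
$H^1(\tC)$, and \eqref{eq:beta} is the induced polarization.
\end{proof}

We define $\theta_A$ to be the form \eqref{eq:beta} divided by the greatest common
divisor of its values. It will give the canonical principal polarization. We denote
by $\bL^\circ\subset\bL$ the dense open subset where $Y_A^{\ge3}$ and $Y_\Ap^{\ge3}$
are both empty.

\subsection{Gushel--Mukai varieties}\label{ss:gm}

Let $X$ be a smooth GM variety \eqref{eq:gm} of dimension $n=2m-1$, with
$m\in\{2,3\}$. Write $\bar w$ for the projection of $w\in W$ to $\bw2V_5$ and
trivialize $\bw5V_5$. The scheme $X\subset\P(W)$ is cut out by quadratic forms $q_v$
indexed by $v\in V_6=V_5\oplus\C v_0$, where $q_{v_0}$ is an equation of $Q$ and
$q_v(w,w')=v\wedge\bar w\wedge\bar w'$ for $v\in V_5$. Its Lagrangian is
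(\cite[proof of Theorem~3.6]{DKc})
\begin{equation}\label{eq:A}
A=A(X)=\bigl\{\xi+v_0\wedge\bar w\ \big|\ \xi\in\bw3V_5,\ w\in W,\
\xi\wedge\bar w'+q_{v_0}(w,w')=0\text{ for all }w'\in W\bigr\}.
\end{equation}
Any vector of $V_6\smallsetminus V_5$ can be used as $v_0$ in this formula. The
variety $X$ is \emph{ordinary} if $\P(W)$ misses the vertex of the cone. We then
regard $W$ as a subspace of $\bw2V_5$. We use the following facts.

\begin{itemize}
\item (\cite[Theorems~3.10 and~3.16, Proposition~3.13]{DKc}.) We have $A(X)\in\bL$.
Conversely, every pair $(A,V_5)$ with $A\in\bL$ and $\dim(A\cap\bw3V_5)=5-n$ comes
from a smooth ordinary GM variety of dimension $n$. In particular, every $A\in\bL$
occurs in both dimensions.
\item (\cite[Propositions~3.1 and~3.4]{DKp}.) The cohomology of $X$ is torsion free
and agrees with that of $\Gr(2,V_5)$ in degrees less than $n$. The only nonzero odd
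group is $H^n(X)$, which has rank $20$ and Hodge level $1$.
\end{itemize}

Let $T_n$ be the variety of pairs $(W,q_{v_0})$ for which $X$ is smooth of dimension
$n$. It is open in a vector bundle over a Grassmannian, hence smooth and
irreducible. Since $X$ misses the vertex, the map $\bw3V_5\oplus W\to W^\vee$ whose
kernel appears in \eqref{eq:A} is surjective. Therefore $X\mapsto A(X)$ is a
morphism $T_n\to\bL$. We denote by $T_n^\circ\subset T_n$ the dense open subset where
$X$ is ordinary and $A(X)\in\bL^\circ$.

\begin{lemm}\label{lem:ker}
Assume that $X$ is ordinary. Let $N\subset\bw2V_5$ be a subspace such that
$W+N=\bw2V_5$ and let $N^\perp\subset\bw3V_5$ be its annihilator. The map
$\xi+v_0\wedge w\mapsto w$ is an isomorphism
\[
A\cap\bigl(N^\perp\oplus(v_0\wedge N)\bigr)\isomto\Ker\bigl(q_{v_0}|_{W\cap N}\bigr).
\]
\end{lemm}

\begin{proof}
Restriction to $W$ identifies $N^\perp$ with the annihilator of $W\cap N$ in
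$W^\vee$. So, for $w\in W\cap N$, the equation in \eqref{eq:A} has a solution
$\xi\in N^\perp$ exactly when $q_{v_0}(w,\cdot)$ vanishes on $W\cap N$, and the
solution is unique.
\end{proof}

\subsection{Two quadric fibrations}

By a \emph{quadric fibration}, we mean a morphism $g\colon\cQ\to B$ to a smooth
variety, where $\cQ\subset\P_B(\cW)$ is defined by a quadratic form on a vector
bundle $\cW$ of rank $2m\in\{4,6\}$, with values in a line bundle $\mathscr N$ and
of corank at most $2$ everywhere. Let $B^k\subset B$ be the locus of corank $k$.

A fiber of corank $2$ contains two families of linear spaces $\P^m$, its
\emph{rulings}. They form an \'etale double covering $\pi\colon\tB^2\to B^2$. If $\cK$
is the kernel bundle on $B^2$, this is the covering by square roots of the
discriminant of $\cW/\cK$. It is therefore attached to the $2$-torsion line bundle
$\det(\cW/\cK)\otimes\mathscr N^{1-m}$.

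Let $X\in T_n^\circ$ and let $\cU$ be the tautological rank $2$ bundle on $X$. Let
$Z\subset\P(W)\times\P(V_6^\vee)$ be the blow up of $\P(W)$ along $X$, with
exceptional divisor $e\colon E\to X$, and let $f\colon Z\to\P(V_6^\vee)$ be the
projection. Set $p:=[V_5]\in\P(V_6^\vee)$.

\begin{prop}\label{prop:fib}
\textup{(a)} Over $B=\P(V_6^\vee)\smallsetminus\{p\}$, the morphism $f$ is a quadric
fibration with $2m=n+1$. We have $B^0=B\smallsetminus Y_\Ap^{\ge1}$, and
$\tB^2\to B^2$ is the restriction to $B$ of $\tS_\Ap\to S_\Ap$. Moreover,
\begin{equation}\label{eq:E}
E=\{(x,[U_5])\in X\times\P(V_6^\vee)\mid\cU_x\subset U_5\}.
\end{equation}

\textup{(b)} Assume that $n=5$ and that $\P(V_5)$ meets $S_A$ transversely, along a
curve $C$. Then $\P_X(\cU)\to\P(V_5)$ is a quadric fibration with $2m=4$, and its
covering by rulings is the restriction $\tC\to C$ of $\tS_A\to S_A$.
\end{prop}

\begin{proof}
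For (a), let $[U_5]\in B$, set $U_4:=U_5\cap V_5$, and choose $v_0$ in
$U_5\smallsetminus U_4$. Take $N=\bw2U_4$, so that $N^\perp=\bw3U_4$. A vector of
$N^\perp$ that annihilates $W$ lies in $A$ and is decomposable, so it is zero. Hence
$W+N=\bw2V_5$, and the spaces $W\cap N$ form a bundle $\cW$ of rank $n+1$ on $B$.
For $u\in U_4$, the form $q_u$ vanishes on $N$. So $q_{v_0}$ defines a quadric in
$\P(W\cap N)$ that depends only on $U_5$. By Lemma~\ref{lem:ker}, its kernel is
$A\cap\bw3U_5$. We obtain a quadric fibration $\cQ\to B$. Its fibers have constant
dimension and the general one is irreducible, so $\cQ$ is irreducible of dimension
$n+4$.

Let $w\in W$ be a bivector of rank $4$. Then $f([w])$ is the hyperplane
$U_5=\{v\mid q_v(w,w)=0\}$, and $U_4=\{v\in V_5\mid v\wedge w\wedge w=0\}$ is the
support of $w$. Thus $w\in\bw2U_4$ and $([w],[U_5])\in\cQ$. These points are dense
in $Z$, which also has dimension $n+4$, so $f^{-1}(B)=\cQ$. This gives \eqref{eq:E}
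over $B$, hence everywhere by taking closures.

For (b), we have $W=\bw2V_5$. The fiber over $[v]$ is the quadric defined by
$q_{v_0}$ in $\P(N)$, where $N=v\wedge V_5$. Since $N^\perp=v\wedge\bw2V_5$, its
kernel is $A\cap(v\wedge\bw2V_6)$ by Lemma~\ref{lem:ker}.

It remains to identify the coverings. The map in Lemma~\ref{lem:ker} is contraction
with an equation of $V_5$, so it identifies the bundle $\cK$ with $\cK_\Ap$ in
case (a) and with $\cK_A$ in case (b). The Picard group of the base is generated by
$\cO(1)$. So the covering by rulings and the EPW covering are both attached to
$2$-torsion line bundles of the form $\det(\cK)^\vee(j)$. As $B^2$ contains a
complete curve, only one value of $j$ is possible. As invertible functions on $B^2$
are constant, the line bundle determines the covering.
\end{proof}

\section{Topological preliminaries}\label{sec:top}

Set $\Lambda:=\Q/\Z$, so that $H^i(-,\Lambda)$ is the character group of $H_i(-)$.
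We use two vanishing theorems for an affine variety $O$
(\cite[Theorems~3.1.13 and~3.1.1]{La}). First, a constructible sheaf on $O$ has no
cohomology in degrees greater than the dimension of its support. Second, if $O$ is
smooth, it has the homotopy type of a CW complex of real dimension at most
$\dim O$. By Poincar\'e duality, every local system $\cL$ on it then satisfies
\begin{equation}\label{eq:affine}
H^i_c(O,\cL)=0\qquad\text{for }i<\dim O.
\end{equation}

\subsection{Cylinder maps}

Let $g\colon\cQ\to B$ be a quadric fibration. Let $F$ be the variety of linear spaces
$\P^m$ in the fibers over $B^2$ and let $\Pi\to F$ be the universal family. The map
$F\to\tB^2$ is an isomorphism for $m=2$ and a $\P^1$-fibration for $m=3$, so
$H_1(F)=H_1(\tB^2)$. Taking preimages of cycles in $\Pi$ defines the
\emph{cylinder map}
\[
\cyl\colon H_1(\tB^2)=H_1(F)\longrightarrow H_{2m+1}(\Pi)\longrightarrow H_{2m+1}(\cQ).
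\]
It is a morphism of mixed Hodge structures.

Each fiber of $g$ is a smooth quadric or a cone over one, so its homology is free
and lies in even degrees. For $j\le m-1$, its group $H_{2j}$ is $\Z$, generated by a
linear space, except that $H_{2m-2}=\Z^2$ for a smooth fiber, with one generator for
each family of linear spaces. In corank $0$ or $1$, the group $H_{2m}$ is generated
by a linear section. In corank $2$, it has the two rulings as a basis, and their sum
is the class of a linear section.

Set $R^b:=R^bg_*\Lambda$ and let $h$ be the relative hyperplane class. The following
statements can now be checked on stalks. We have $R^b=0$ for $b$ odd and
$R^{2j}=\Lambda h^j$ for $j\le m-2$, and there are exact sequences
\begin{gather}
0\longrightarrow\Lambda_B\xrightarrow{\ h^{m-1}\ }R^{2m-2}\longrightarrow\cL
\longrightarrow0,\label{eq:mid}\\
0\longrightarrow R^{2m}\longrightarrow\Lambda_B\oplus\pi_*\Lambda_{\tB^2}
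\longrightarrow\Lambda_{B^2}\longrightarrow0.\label{eq:top}
\end{gather}
Here $\cL$ is a local system on $B^0$, extended by zero. In \eqref{eq:top}, the first
map is evaluation on a linear section and on the rulings. The second is
$(a,s)\mapsto\tr(s)-a$, where $\tr$ is the sum over the two sheets. On cohomology,
$\tr$ is the transpose of $\pi^!$.

\begin{lemm}\label{lem:edge}
Assume $H_1(B)=0$. Evaluation on the rulings gives an isomorphism
\[
H^1(B,R^{2m})\isomto
\Ker\bigl(\tr\colon H^1(\tB^2,\Lambda)\to H^1(B^2,\Lambda)\bigr).
\]
Its composition with the Leray edge map $H^{2m+1}(\cQ,\Lambda)\to H^1(B,R^{2m})$ is
the transpose of $\cyl$. In particular, $\cyl\circ\,\pi^!=0$ and
$\cyl\circ\,\tau=-\cyl$.
\end{lemm}

\begin{proof}
The second map of \eqref{eq:top} is surjective on global sections, because $\Lambda$
is divisible. Since $H^1(B,\Lambda)=0$, the long exact sequence gives the
isomorphism. The edge map is defined because $R^{2m+1}=0$. It is compatible with
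pullback to $\Pi\to F$, for which it is integration along the fibers. This
identifies the composition.
\end{proof}

\begin{prop}\label{prop:surj}
If $B=\P^4$ and $B^2\ne\varnothing$, the cylinder map is surjective.
\end{prop}

\begin{proof}
The open set $B^0$ is affine, so $H^3(B,\cL)=H^3_c(B^0,\cL)=0$ by
\eqref{eq:affine}. Since $\P^4$ has no odd cohomology, \eqref{eq:mid} shows that
$H^1(B,R^{2m})$ is the only term of total degree $2m+1$ in the Leray spectral
sequence that can be nonzero. The edge map is therefore injective, and
Lemma~\ref{lem:edge} applies.
\end{proof}

\subsection{The first homology of an EPW surface}

The next proof views a resolution of the EPW sextic as a linear section; compare the
appendix of \cite{K}.

\begin{prop}\label{prop:two}
If $A\in\bL^\circ$, the group $H_1(S_A)$ is killed by $2$.
\end{prop}

\begin{proof}
Let $P$ be the variety of pairs $([v],[\omega])\in\P(V_6)\times\P(\bw3V_6)$ with
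$\omega\in v\wedge\bw2V_6$. It is a $\P^9$-bundle over $\P^5$, so it has dimension
$14$ and $H_3(P)=0$. Let $\rho\colon P\to\P(\bw3V_6)$ be the projection and set
$\hY:=\rho^{-1}(\P(A))$.

We first show that $H_3(\hY)=0$. The fibers of $\rho$ are planes over the
$9$-dimensional variety $\Gr(3,V_6)$, and points or empty elsewhere. So
$R^b\rho_*\Z$ has support of dimension at most $14-b$ whenever it is nonzero. The
preimage of an affine open set therefore has no cohomology in degrees greater
than $14$. The complement of $\P(A)$ is a union of $10$ affine open sets, so
Mayer--Vietoris gives $H^k(P\smallsetminus\hY)=0$ for $k>14+9$. By duality,
$H_4(P,\hY)=H^{24}(P\smallsetminus\hY)=0$. Thus $H_3(\hY)$ embeds in $H_3(P)=0$.

The fiber of $\hY\to\P(V_6)$ over $[v]$ is $\P(\cK_{A,[v]})$. Near a point of $S_A$,
the Lagrangian $v\wedge\bw2V_6$ is the graph of a symmetric map $A\to A^\vee$ with
kernel $\cK_{A,[v]}$. Splitting off a nondegenerate part leaves a matrix
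$\left(\begin{smallmatrix}x&y\\y&z\end{smallmatrix}\right)$. Its entries generate
the ideal of the smooth surface $S_A$, so they are part of a system of local
coordinates. Hence $\hY$ is locally the product of a smooth surface with
\[
\{(x,y,z,[s:t])\mid xs+yt=ys+zt=0\},
\]
the total space of $\cO_{\P^1}(-2)$. So the preimage $D\subset\hY$ of $S_A$ is a
divisor in the smooth locus of $\hY$, the map $r\colon D\to S_A$ is a $\P^1$-bundle,
and $\cO(D)$ has degree $-2$ on its fibers.

Let $\gamma\in H_1(S_A)$. Its preimage $r^!\gamma\in H_3(D)$ vanishes in $H_3(\hY)$.
Intersecting it with $D$ and pushing forward by $r$, we get $-2\gamma=0$.
\end{proof}

\begin{coro}\label{cor:transfer}
Let $A\in\bL^\circ$ and set $I:=\pi^!H_1(S_A)$. If $H_1(\tS_A)/I$ is torsion free,
then $I=0$.
\end{coro}

\begin{proof}
Let $\Gamma'\subset\Gamma$ be the fundamental groups of $\tS_A$ and $S_A$. Since
$\Gamma/\Gamma'$ is cyclic, we have $[\Gamma,\Gamma]=[\Gamma,\Gamma']$. This says
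that $\Ker(\pi_*)=(1-\tau)H_1(\tS_A)$.

Let $t=\pi^!\gamma\in I$. Then $\pi_*t=2\gamma=0$, so $t=x-\tau x$ for some $x$. Now
$2x=t+\pi^!\pi_*x$ lies in $I$, hence so does $x$. But $\tau$ acts trivially on $I$,
so $t=0$.
\end{proof}

\section{Intermediate Jacobians of GM threefolds and fivefolds}\label{sec:jac}

In this section, $X\in T_n^\circ$ has dimension $n=2m-1$. We use the notation of
Proposition~\ref{prop:fib}(a) and write $\P^5$ for $\P(V_6^\vee)$. Let $h$ and $H$ be
the hyperplane classes of $\P(W)$ and $\P^5$, so that $[E]=2h-H$ on $Z$.

\subsection{The cylinder map of the blow up}

The only odd homology of $X$ is in degree $n$. By the blow up formula, the map
\begin{equation}\label{eq:blowup}
H_{n+2}(Z)\longrightarrow H_n(X),\qquad z\longmapsto e_*(z\cdot E)
\end{equation}
is an isomorphism. The surface $\tB^2$ is the complement of at most two points in
the smooth surface $\tS_\Ap$, so both have the same $H_1$. The same holds for $B^2$
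and $S_\Ap$. We obtain a morphism of Hodge structures
\[
\phi_X\colon H_1(\tS_\Ap)=H_1(\tB^2)\xrightarrow{\ \cyl\ }H_{n+2}(f^{-1}(B))
\longrightarrow H_{n+2}(Z)\isomto H_n(X).
\]
The only choice involved is the identification of the coverings. Changing it
changes the sign of $\phi_X$, by Lemma~\ref{lem:edge}. The cycles that define
$\phi_X$ deform with $X$, so the pair $\pm\phi_X$ is locally constant on $T_n^\circ$.

Geometrically, $\phi_X$ is the Abel--Jacobi map of the conics ($n=3$) or quadric
surfaces ($n=5$) that the rulings cut out on $X$.

\begin{theo}\label{th:phi}
For $X\in T_n^\circ$, the map $\phi_X\colon H_1(\tS_\Ap)\to H_n(X)$ is an isomorphism
of integral Hodge structures.
\end{theo}

\subsection{The image}

\begin{lemm}\label{lem:onto}
The map $\phi_X$ is surjective.
\end{lemm}

\begin{proof}
Let $\P^4\subset B$ be a general hyperplane. By \eqref{eq:E}, the variety
$E\cap f^{-1}(\P^4)$ is a $\P^2$-bundle over $X$. Given $a\in H_n(X)$, take its
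preimage in this bundle and cap it with $H$. Since $[E]=2h-H$, the map
\eqref{eq:blowup} sends the resulting class to $-a$. So $H_{n+2}(f^{-1}(\P^4))$ maps
onto $H_n(X)$. Now apply Proposition~\ref{prop:surj} to $f^{-1}(\P^4)\to\P^4$.
\end{proof}

\subsection{The kernel}

The following computation will force some differentials to vanish.

\begin{lemm}\label{lem:indep}
If $\alpha=\sum_{i=2}^{m+1}a_iH^ih^{m+1-i}$, with $a_i\in\Lambda$, vanishes in
$H^{2m+2}(Z,\Lambda)$, then all the $a_i$ are zero.
\end{lemm}

\begin{proof}
By \eqref{eq:E}, the class of $E$ in $X\times\P^5$ is $H^2+hH+c_2$, where
$c_2:=c_2(\cU)$. So $e_*$ sends $H^2,H^3,H^4,H^5$ to $0,1,h,c_2$. Restricting $\alpha$
to $E$, we find
\[
\begin{array}{lll}
e_*\alpha=a_3,&e_*(H\alpha)=(a_2+a_3)h&\text{if }n=3,\\[2pt]
e_*\alpha=(a_3+a_4)h,\quad&e_*(H\alpha)=(a_2+a_3)h^2+a_4c_2\quad&\text{if }n=5.
\end{array}
\]
The class $h$ is a basis of $H^2(X)$ and, for $n=5$, the classes $h^2,c_2$ are a
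basis of $H^4(X)$, as on the Grassmannian. The lemma follows.
\end{proof}

\begin{prop}\label{prop:kernel}
The kernel of $\phi_X$ is $\pi^!H_1(S_\Ap)$.
\end{prop}

\begin{proof}
Set $R^b:=R^bf_*\Lambda$ and consider the Leray spectral sequence
\[
E_2^{a,b}=H^a(\P^5,R^b)\Longrightarrow H^{a+b}(Z,\Lambda).
\]
By Lemma~\ref{lem:edge}, the group $H^1(B,R^{2m})$ consists of the characters of
$H_1(\tS_\Ap)$ that vanish on $\pi^!H_1(S_\Ap)$. We must show that they all come from
$H^{2m+1}(Z,\Lambda)$. For this, it suffices to prove that
\begin{itemize}
\item[(i)] the restriction $E_2^{1,2m}\to H^1(B,R^{2m})$ is surjective;
\item[(ii)] all differentials leaving $E^{1,2m}$ vanish.
\end{itemize}
The fiber over $p$ will play no role. Indeed, for any sheaf $\cF$ on $\P^5$, the map
\begin{equation}\label{eq:point}
H^a_c(B,\cF)\longrightarrow H^a(\P^5,\cF)
\end{equation}
is surjective for $a=1$ and bijective for $a\ge2$.

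\smallskip
(i) Let $\cF$ be the kernel of the map
$\Lambda_{\P^5}\oplus\pi_*\Lambda_{\tS_\Ap}\to\Lambda_{S_\Ap}$ defined as in
\eqref{eq:top}. It agrees with $R^{2m}$ on $B$. The computation in
Lemma~\ref{lem:edge} gives $H^1(\P^5,\cF)=\Ker(\tr)=H^1(B,\cF)$. By \eqref{eq:point},
the map $H^1_c(B,R^{2m})\to H^1(B,R^{2m})$ is therefore surjective. This map factors
through $E_2^{1,2m}$.

\smallskip
(ii) The differentials land in the positions $(a,b)$ with $a+b=2m+2$ and $a\ge3$. We
compute these terms using \eqref{eq:point}. They vanish for $b$ odd. The local system
$\cL$ of \eqref{eq:mid} extends to the affine fivefold
$\P^5\smallsetminus Y_\Ap^{\ge1}$, which differs from $B^0$ by at most one point. So
$H^3_c(B^0,\cL)=H^4_c(B^0,\cL)=0$ by \eqref{eq:affine}. The remaining terms are
therefore
\[
E_2^{2i,2j}=\Lambda\cdot H^ih^j,\qquad i+j=m+1,\quad i\ge2.
\]
They come from the spectral sequence of $\P(W)\times\P^5\to\P^5$, so they consist of
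permanent cycles and represent the classes with the same names on $Z$. If a nonzero
element $a_iH^ih^j$ were a boundary, its class on $Z$ would lie in the next step of
the Leray filtration. It would then be a combination of classes $H^{i'}h^{j'}$ with
$i'>i$. Lemma~\ref{lem:indep} rules this out.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:phi}}]
By Lemma~\ref{lem:onto} and Proposition~\ref{prop:kernel}, the map $\phi_X$
identifies $H_1(\tS_\Ap)/\pi^!H_1(S_\Ap)$ with the torsion free group $H_n(X)$.
Corollary~\ref{cor:transfer}, applied to $\Ap$, gives $\pi^!H_1(S_\Ap)=0$.
\end{proof}

In particular, for $A\in\bL^\circ$, the groups $H_1(\tS_\Ap)$ and, by symmetry,
$H_1(\tS_A)$ are free of rank $20$, and $\tau$ acts on them by $-1$.

\section{Duality}\label{sec:dual}

Let $A\in\bL^\circ$. Let $\Theta\subset\P(V_6^\vee)\smallsetminus Y_\Ap^{\ge1}$ be
the dense open set of hyperplanes transverse to $S_A$. A point $[V_5]\in\Theta$
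determines a GM fivefold $X\subset\Gr(2,V_5)$ with Lagrangian $A$, by \eqref{eq:A},
and a smooth ample curve $\tC\subset\tS_A$. Both vary algebraically with $V_5$. Using
Proposition~\ref{prop:fib}(b), we define a morphism of Hodge structures
\[
\psi\colon H_1(\tC)\xrightarrow{\ \cyl\ }H_5(\P_X(\cU))\longrightarrow H_5(X)
\xrightarrow{\ \phi_X^{-1}\ }H_1(\tS_\Ap).
\]
It is surjective by Proposition~\ref{prop:surj}. As before, the pair $\pm\psi$
involves no choice and is locally constant in $(A,V_5)$. Note that its target does
not depend on $V_5$.

\begin{theo}\label{th:dual}
The map $\psi$ factors through an isomorphism of integral Hodge structures
\[
\delta_A\colon H_1(\tS_A)\isomto H_1(\tS_\Ap).
\]
The pair $\pm\delta_A$ is independent of $V_5$ and locally constant on $\bL^\circ$.
\end{theo}

\begin{proof}
Choose a Lefschetz pencil $\ell\subset\P(V_6^\vee)$ of hyperplane sections of $S_A$
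through $[V_5]$. Its members pull back to smooth or nodal curves on $\tS_A$. So the
monodromy group of $H_1(\tC)$ over $\ell\cap\Theta$ is generated by unipotent
operators $T$. Since $\pm\psi$ is locally constant and has constant target, we have
$\psi T=\pm\psi$. The sign is $+$, because $1+T$ is invertible over $\Q$ and
$\psi\otimes\Q\ne0$.

The transpose of $\psi$ thus takes values in the monodromy invariant part of
$H^1(\tC,\Q)$. By the global invariant cycle theorem
(\cite[Th\'eor\`eme~4.1.1]{De}), applied to the blow up of $\tS_A$ at the base points
of the pencil, this part is the image of $H^1(\tS_A,\Q)$. As the target of $\psi$ is
torsion free, $\psi$ vanishes on the kernel of $H_1(\tC)\to H_1(\tS_A)$.

The latter map is surjective by the Lefschetz theorem, so $\psi$ induces a morphism
of Hodge structures $\delta_A$. It is a surjection between free groups of rank $20$,
hence an isomorphism. The last statement follows from the local constancy of
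$\pm\psi$ and the connectedness of $\Theta$.
\end{proof}

\section{Polarizations and period maps}\label{sec:periods}

We first remove the generality assumptions.

\begin{lemm}\label{lem:extend}
The pairs $\pm\phi_X$ and $\pm\delta_A$ extend uniquely to locally constant pairs of
isomorphisms of integral Hodge structures, defined for all $X\in T_n$ and all
$A\in\bL$.
\end{lemm}

\begin{proof}
Let $\Delta$ be a small ball in $T_n$. By Lemma~\ref{lem:vhs}, the groups
$H_1(\tS_\Ap)$ and $H_n(X)$ form constant local systems on $\Delta$, with
continuously varying Hodge filtrations. The set $\Delta\cap T_n^\circ$ is the
complement of a proper analytic subset, so it is connected and dense. The pair
$\pm\phi_X$ is therefore constant on it and extends to $\Delta$. The extension
preserves the Hodge filtrations, because this is a closed condition. The same
argument applies to $\delta_A$ on $\bL$.
\end{proof}

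By uniqueness, the extended maps remain compatible with linear changes of the
presentation \eqref{eq:gm} and with the action of $\PGL(V_6)$.

\begin{prop}\label{prop:pol}
Let $A'$ stand either for $A(X)$ or for $A(X)^\perp$. Let
$\pm u_X\colon H_1(\tS_{A'})\to H_n(X)$ be a locally constant pair of isomorphisms of
integral Hodge structures on $T_n$. Then the transpose of $u_X$ identifies the
principal polarization of $H^n(X)$ with $\theta_{A'}$. Moreover, there is only one
such family $\pm u_X$.
\end{prop}

\begin{proof}
Since $T_n$ is connected, it suffices to treat one $X$. Take it in a Lefschetz pencil
of quadric sections of a smooth linear section $M=\Gr(2,V_5)\cap\P(W)$ of dimension
$n+1$. We have $H^n(M,\Q)=0$ by the Lefschetz theorem. So $H^n(X,\Q)$ is spanned by
vanishing cycles and is an irreducible representation of the monodromy group
(\cite[Theorem~3.27]{V}). An endomorphism that commutes with the Picard--Lefschetz
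transformations $T$ preserves the lines $\operatorname{Im}(T-1)$. It thus has a
rational eigenvalue, and is a scalar by irreducibility.

The pullback of $\theta_{A'}$ to $H^n(X)$ does not depend on the sign of $u_X$, so it
is monodromy invariant. It is therefore a rational multiple of the principal
polarization. The multiple is positive, because both forms are polarizations. It
equals $1$, because both forms are integral and indivisible.

If $\pm u'_X$ is another family, the automorphism $g$ transpose to $u'_Xu_X^{-1}$
satisfies $gTg^{-1}=\pm T$ for each $T$. The sign is $+$, since $T$ is unipotent. So
$g$ is a scalar, and $g=\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:main}}]
Let $X$ be any smooth GM variety of dimension $n\in\{3,5\}$ with Lagrangian $A$;
such varieties exist for every $A\in\bL$. Lemma~\ref{lem:extend} provides
isomorphisms of integral Hodge structures
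\[
\phi_X\colon H_1(\tS_\Ap)\isomto H_n(X)\qquad\text{and}\qquad
\phi_X\circ\delta_A\colon H_1(\tS_A)\isomto H_n(X).
\]
By Proposition~\ref{prop:pol}, they match $\theta_\Ap$ and $\theta_A$ with the
principal polarization of $H^n(X)$. In particular, the form $\theta_A$, which was
defined in terms of $A$ alone, is unimodular. By Lemma~\ref{lem:vhs}, it defines a
principal polarization on the Albanese variety of any desingularization of $\tS_A$.
The isomorphism $\phi_X\circ\delta_A$ proves (b), and $\delta_A$ proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:period}}]
By Lemma~\ref{lem:vhs}, the map $\bL\to\mathbf A_{10}$ given by
$A\mapsto[\Alb(\tS_A),\theta_A]$ lifts locally to a holomorphic map to the Siegel
space. It is therefore algebraic, by Borel's theorem \cite{Bo}. It is
$\PGL(V_6)$-invariant, and it is $\mathbf r$-invariant by Theorem~\ref{th:main}(a),
so it descends to a morphism $\bar\wp$. Theorem~\ref{th:main}(b) gives
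$\bar\wp([A(X)])=[\Jac(X)]$.
\end{proof}

\end{document}
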